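# A short proof of the seven characterizations of non-meager P-filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunen, Medini and Zdomskyy proved that seven topological properties of a filter on $\omega$, including countable dense homogeneity, are each equivalent to being a non-meager P-filter. We give a short, self-contained proof of the whole theorem. One Baire category observation replaces both tree constructions in the known proof, and the required homeomorphisms are obtained as isometries of the Cantor set.

## 1. Introduction

We identify $\mathcal P(\omega)$ with $2^\omega$. Filters are proper filters on $\omega$ that contain the family $\mathrm{Cof}$ of cofinite sets. A filter is therefore dense in $2^\omega$, so it is meager in $2^\omega$ if and only if it is meager in itself. An infinite set $a$ is a *pseudointersection* of $A\subseteq 2^\omega$ if $a\setminus x$ is finite for all $x\in A$. A filter $\mathcal F$ is a *P-filter* if each of its countable subsets has a pseudointersection in $\mathcal F$.

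A space is *crowded* if it is non-empty and has no isolated points, and *scattered* if it has no crowded subspace. A *Cantor set* is a space homeomorphic to $2^\omega$. We write $u{\uparrow}=\{x\subseteq\omega: u\subseteq x\}$.

**Theorem** (Kunen, Medini, Zdomskyy [4, Theorem 10]). *For a filter $\mathcal F$, the following are equivalent.*

1. *$\mathcal F$ is a non-meager P-filter.*
2. ($\mathsf{MP}^+$) *For every countable crowded $Q\subseteq\mathcal F$ there are $u\in\mathcal F$ and a Cantor set $K\subseteq u{\uparrow}$ such that $K\cap Q$ is crowded.*
3. ($\mathsf{MP}$) *For every countable crowded $Q\subseteq\mathcal F$ there is a Cantor set $K\subseteq\mathcal F$ such that $K\cap Q$ is crowded.*
4. ($\mathsf{CBP}^+$) *Every non-scattered closed subspace of $\mathcal F$ contains a Cantor set $K$ with $K\subseteq u{\uparrow}$ for some $u\in\mathcal F$.*
5. ($\mathsf{CBP}$) *Every non-scattered closed subspace of $\mathcal F$ contains a Cantor set.*
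6. ($\mathsf{CB}$) *Every closed subspace of $\mathcal F$ is a Baire space.*
7. ($\mathsf{RCDH}$) *For all countable dense $D,E\subseteq\mathcal F$ there is a homeomorphism $h$ of $2^\omega$ with $h[\mathcal F]=\mathcal F$ and $h[D]=E$.*
8. ($\mathsf{CDH}$) *For all countable dense $D,E\subseteq\mathcal F$ there is a homeomorphism $h$ of $\mathcal F$ with $h[D]=E$.*

### The known proof

The equivalence (1)⇔(6) is due to Marciszewski [6]. Most of the remaining work lies in three constructions.

- The implications (1)⇒(2) and (8)⇒(3) rest on [4, Lemma 7], which adapts an argument of Miller [9]. It builds a tree of points with a bookkeeping function, then selects a branch by Talagrand's characterization of non-meager filters [11].
- The implication (1)⇒(7) is quoted in [4] from Hernández-Gutiérrez and Hrušák [3]. They build a different tree, subject to six recursive conditions, and select a branch by Laflamme's characterization of non-meager P-filters [5]. See [3, Lemma 2.3].
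- They then construct $h$ as an inverse limit of permutations of finite cubes, built together with a bijection from $D$ to $E$.

The proof also uses Hurewicz's theorem on closed copies of $\mathbb Q$. I know of no simpler proof in the literature. The later extensions to function spaces [2] and to products [7, Lemma 4.1] use the same tree methods.

### What is new

The main new ingredient is Lemma 1. Its one-paragraph proof involves no recursion, and it replaces both tree constructions. The inverse limit is replaced by a back-and-forth between finite isometries. This also yields a little more than (7): the map $h$ can be taken to be an isometry for the usual metric.

We do not use the theorems of Talagrand, Laflamme, Hurewicz or Marciszewski, or any result from [3] or [4]. Beyond elementary metric topology, we need only the Baire category theorem and the fact that a closed crowded subset of $2^\omega$ is a Cantor set.

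Several ideas are retained from earlier work:

- Preserving a filter by fixing the coordinates in one of its members comes from [8] and [3].
- Isometric back-and-forth in $2^\omega$, without that constraint, is well known; see for example [10].
- The dense set in Lemma 3 is that of Fitzpatrick and Zhou [1], used as in [3, Proposition 1.7].
- Moving $Q$ into $\mathrm{Cof}$ to prove (8)⇒(3) is from [4].
- The two maps in Section 5 are variants of constructions of Talagrand and Marciszewski.

We use the auxiliary condition

$$(\ast)\qquad \mathcal F\text{ has no countable crowded closed subspace,}$$

and prove

$$(1)\Rightarrow(2)\Rightarrow(4)\Rightarrow(5)\Rightarrow(\ast),\qquad (1)\Rightarrow(7)\Rightarrow(8)\Rightarrow(3)\Rightarrow(6)\Rightarrow(\ast),\qquad (\ast)\Rightarrow(1).$$

The implications (4)⇒(5) and (7)⇒(8) are trivial. So are (5)⇒$(\ast)$ and (6)⇒$(\ast)$, since a countable crowded space contains no Cantor set and is meager in itself.

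## 2. The key lemma

Write $x+y$ for the symmetric difference. The usual ultrametric on $2^\omega$ is $\rho(x,y)=2^{-\min(x+y)}$ for $x\ne y$. For $z\subseteq\omega$, let

$$[x]_z=\{y\subseteq\omega : y\cap z=x\cap z\}.$$

A *limit point* of $B$ is a point $x$ in the closure of $B\setminus\{x\}$.

**Lemma 1.** *Let $\mathcal F$ be a non-meager filter. Let $A,B\subseteq\mathcal F$ be countable sets such that $A\cup B$ has a pseudointersection $a\in\mathcal F$ and every $x\in A$ is a limit point of $B$. Then there is $z\in\mathcal F$ such that every $x\in A$ is a limit point of $B\cap[x]_z$.*

*Proof.* For $x\in A$ and $n\in\omega$, let

$$U_{x,n}=\{w\subseteq\omega:\ w\cap a\cap(x+y)=\varnothing\ \text{ for some } y\in B \text{ with } 0<\rho(x,y)<2^{-n}\}.$$

This set is open, because each $a\cap(x+y)$ is finite. It contains every finite $w$, because $x$ is a limit point of $B$. Hence it is dense. Since $\mathcal F$ is non-meager, some $w\in\mathcal F$ lies in all the sets $U_{x,n}$. Take $z=w\cap a$. ∎

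Call a Cantor set $K\subseteq\mathcal F$ a *witness* for $Q\subseteq\mathcal F$ if $K\cap Q$ is dense in $K$. In that case $K\cap Q$ is crowded. Conversely, if $K\subseteq\mathcal F$ is a Cantor set and $K\cap Q$ is crowded, then the closure of $K\cap Q$ is a witness for $Q$.

Thus (3) says that every countable crowded $Q\subseteq\mathcal F$ has a witness, and (2) says that it has one inside some $u{\uparrow}$ with $u\in\mathcal F$. Homeomorphisms of $\mathcal F$ carry witnesses to witnesses. A closed subspace of $\mathcal F$ that contains $Q$ contains every witness for $Q$.

**Corollary 2.** *Let $\mathcal F$ be a non-meager filter, and let $Q\subseteq\mathcal F$ be a countable crowded set with a pseudointersection in $\mathcal F$. Then $Q$ has a witness contained in $u{\uparrow}$ for some $u\in\mathcal F$.*

*Proof.* Apply Lemma 1 with $A=B=Q$, and pick $q\in Q$. The set $Q\cap[q]_z$ is crowded. It lies in the compact set $u{\uparrow}\subseteq\mathcal F$, where $u=q\cap z$. Its closure is the required witness. ∎

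**(1)⇒(2).** This is immediate from Corollary 2. ∎

**(2)⇒(4).** A non-scattered closed subspace of $\mathcal F$ contains a crowded set, and hence, by separability, a countable crowded set $Q$. It then contains the witness for $Q$ given by (2). ∎

## 3. Constructing the homeomorphism

We use the following property of $\rho$.

> (T) Among three distinct points of $2^\omega$, two of the distances are equal and the third is strictly smaller.

Indeed, at the first coordinate where the three points do not all agree, exactly two of them agree.

**(1)⇒(7).** Let $D,E\subseteq\mathcal F$ be countable and dense, and put

$$A=\{x+y+v : x,y,v\in D\cup E\}.$$

This countable set contains $D\cup E$. It lies in $\mathcal F$, since $x+y+v\supseteq x\cap y\cap v$, and so it has a pseudointersection in $\mathcal F$. Apply Lemma 1 with $B=D$ and with $B=E$, and intersect the two resulting sets. We obtain $z\in\mathcal F$ such that

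$$\text{every } t\in A \text{ is a limit point of both } D\cap[t]_z \text{ and } E\cap[t]_z. \tag{$\dagger$}$$

Call a partial map $p$ from $D$ to $E$ *admissible* if it preserves $\rho$ and $p(x)\in[x]_z$ for all $x\in\operatorname{dom}p$. We claim that a finite admissible $p$ extends admissibly to any $d\in D\setminus\operatorname{dom}p$.

If $p$ is empty, send $d$ to any point of $E\cap[d]_z$. Otherwise, let $x\in\operatorname{dom}p$ be a point nearest to $d$, and put

$$t=d+x+p(x)\in A.$$

Then $[t]_z=[d]_z$ and $\rho(t,p(x))=\rho(d,x)$. By $(\dagger)$, there is $e\in E\cap[d]_z$ with $\rho(e,t)<\rho(d,x)$. Hence $\rho(e,p(x))=\rho(d,x)$.

Let $y$ be any other point of $\operatorname{dom}p$. We have $\rho(d,x)\neq\rho(x,y)$, since otherwise (T) would make $y$ nearer to $d$ than $x$ is. Applying (T) twice gives

$$\rho(d,y)=\max\{\rho(d,x),\rho(x,y)\}=\max\{\rho(e,p(x)),\rho(p(x),p(y))\}=\rho(e,p(y)).$$

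So $p\cup\{(d,e)\}$ is admissible, which proves the claim.

By symmetry, any point of $E$ can be added to the range. Going back and forth produces an admissible bijection $D\to E$. Since $D$ and $E$ are dense in the complete space $2^\omega$, it extends to an isometry $h$ of $2^\omega$ onto itself. By continuity, $h(x)\cap z=x\cap z$ for all $x$. A set $x$ belongs to $\mathcal F$ if and only if $x\cap z$ does, so $h[\mathcal F]=\mathcal F$. ∎

## 4. Witnesses and category

**Lemma 3.** *Let $X$ be a non-empty closed subspace of a filter $\mathcal F$. If every countable dense subset of $X$ has a witness, then $X$ is not meager in itself.*

*Proof.* Let $U_0\supseteq U_1\supseteq\cdots$ be dense open subsets of $X$. Let $\{V_n:n\in\omega\}$ be a base of non-empty open sets for $X$, and pick $d_n\in U_n\cap V_n$. The set $D=\{d_n:n\in\omega\}$ is dense in $X$, so it has a witness $K\subseteq X$. Each $U_n$ contains all but finitely many points of $D$, so $U_n\cap K$ is dense and open in $K$. By the Baire category theorem in $K$, we have $\bigcap_nU_n\ne\varnothing$. ∎

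**(8)⇒(3).** Take a homeomorphism $g$ of $\mathcal F$ with $g[\mathrm{Cof}\setminus\{\omega\}]=\mathrm{Cof}$. Then $u=g(\omega)\in\mathcal F$ is coinfinite, so $u{\uparrow}$ is a witness for $\mathrm{Cof}$. By (8), every countable dense subset of $\mathcal F$ has a witness. By Lemma 3, $\mathcal F$ is non-meager.

Now let $Q\subseteq\mathcal F$ be countable and crowded. Take a homeomorphism $h$ of $\mathcal F$ with $h[Q\cup\mathrm{Cof}]=\mathrm{Cof}$. Then $\omega$ is a pseudointersection of $h[Q]$. By Corollary 2, $h[Q]$ has a witness, and hence so does $Q$. ∎

**(3)⇒(6).** If a closed subspace of $\mathcal F$ is not Baire, it has a non-empty relatively clopen subset $X$ that is meager in itself. Such an $X$ is crowded and closed in $\mathcal F$. Its countable dense subsets are crowded, so they have witnesses by (3). This contradicts Lemma 3. ∎

## 5. Closing the cycle

**$(\ast)$⇒(1).** Suppose that (1) fails. We first find a continuous map $\varphi:2^\omega\to2^\omega$ such that

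$$\varphi(s)\in\mathcal F\iff s\text{ is finite}. \tag{$\ddagger$}$$

In both cases below, the first $n$ bits of $\varphi(s)$ depend only on the first $n$ bits of $s$, so $\varphi$ is continuous.

*Case 1: $\mathcal F$ is not a P-filter.* Take $x_0\supseteq x_1\supseteq\cdots$ in $\mathcal F$ with no pseudointersection in $\mathcal F$, and put

$$\varphi(s)=\{k\in\omega: k\in x_{|s\cap [0,k)|}\}.$$

If $s$ is finite, then $\varphi(s)$ differs finitely from $x_{|s|}$, so it is in $\mathcal F$. If $s$ is infinite, then $\varphi(s)\setminus x_n$ is finite for every $n$, so $\varphi(s)\notin\mathcal F$.

*Case 2: $\mathcal F$ is meager.* Take dense open sets $U_0\supseteq U_1\supseteq\cdots$ in $2^\omega$ whose intersection misses $\mathcal F$. Fix an enumeration of the non-empty finite binary words. Build $\varphi(s)$ in stages, starting from the empty word. At stage $n$, append the digit $1$ if $n\notin s$. If $n\in s$, append the first word such that every infinite extension of the result lies in $U_n$. Such a word exists because $U_n$ is dense and open. If $s$ is finite, then $\varphi(s)$ is cofinite. If $s$ is infinite, then $\varphi(s)\in\bigcap_nU_n$, so $\varphi(s)\notin\mathcal F$.

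By $(\ddagger)$, the set

$$Q=\{\varphi(s): s\text{ finite}\}=\mathcal F\cap\varphi[2^\omega]$$

is non-empty, countable and closed in $\mathcal F$. To see that it is crowded, let $V\subseteq2^\omega$ be an open neighbourhood of $q\in Q$. The non-empty open set $\varphi^{-1}[V]$ contains an infinite set, whose image is not $q$ by $(\ddagger)$. So the open set $\varphi^{-1}[V\setminus\{q\}]$ is non-empty, and therefore contains a finite set. Thus $V\setminus\{q\}$ meets $Q$. Hence $Q$ is crowded and $(\ast)$ fails. ∎

This completes the proof of the Theorem.
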